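\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm I}
\newcommand{\ee}{\mathrm e}
\newcommand{\tolaw}{\xrightarrow[n\to\infty]{\mathrm{law}}}

\title[The characteristic polynomial of sums of random permutations]{The characteristic polynomial of sums of random permutations:\\ a short proof for all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

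\begin{document}

\begin{abstract}
Coste, Lambert and Zhu found the limit in law of the rescaled characteristic polynomial of a sum of $d$ independent uniform $n\times n$ permutation matrices, when $d$ is fixed and when $d\to\infty$ with $d=n^{o(1)}$. We give a short proof of both results and remove the growth condition. Tightness comes from one orthogonal expansion, valid for all $n$ and $d$. The case of growing degree follows from that of fixed degree by polynomial interpolation in $d$. The spectral gap of random regular digraphs is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

One way to show that a non-Hermitian random matrix has no outlying eigenvalues is to prove that its reverse characteristic polynomial converges to a random analytic function without zeros. When the entries are independent and centered, the terms in the expansion of the determinant are orthogonal, so its second moment is easy to bound. Sums of permutation matrices have dependent entries. We will see that, in a suitable basis, their determinants have an orthogonal expansion all the same.

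\subsubsection*{The model}
Let $A$ be the sum of $d$ independent uniform $n\times n$ permutation matrices. It is the adjacency matrix of a $d$-regular directed multigraph. We list its eigenvalues so that $d=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_n|$. Coste, Lambert and Zhu \cite{CLZ} proved that $d^{-1/2}\det(\Id_n-zA/\sqrt d)$ converges in law on the unit disk. The limit is built from Poisson variables if $d$ is fixed, and from Gaussian variables if $d\to\infty$ with $d=n^{o(1)}$.

\subsubsection*{The existing proof}
In \cite{CLZ}, tightness is proved for $d=o(\sqrt n)$ by estimating the correlations between principal minors of $A$. Two families of correlations survive, and each needs its own analysis of signed sums over permutations. The traces of powers of $A$ are then compared with cycle counts, using estimates on the joint law of the entries. For growing degree, the errors are tracked in $d$ and passed to a central limit theorem for approximately Poisson variables. This last part is the source of the condition $d=n^{o(1)}$, which the authors expected to be removable.

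\subsubsection*{Our contributions}
We reprove both limit theorems, with no condition on the growth of $d$ (Theorems~\ref{thm:fixed} and~\ref{thm:growing}). The whole proof is in Sections~\ref{sec:tight}--\ref{sec:cvg}, and it uses only textbook facts. Two observations account for its brevity.
\begin{enumerate}[(i)]
\item On the hyperplane orthogonal to the constant vector, the minors of a uniform permutation matrix are orthogonal random variables. The correlation estimates are thus replaced by Pythagoras' theorem and the multinomial theorem.
\item On the same hyperplane, a joint moment of traces of total degree $K$ is a polynomial in $d$ of degree at most $K/2$. Once normalized, it therefore converges uniformly in $d$ as soon as it converges for each fixed $d$. We never have to count anything in a graph of growing degree.
\end{enumerate}

The spectral gap theorems of \cite{CLZ} follow, and the one for sums of permutations now holds uniformly in the degree.

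\begin{theorem}[spectral gap, all degrees]\label{thm:gap}
If $A$ is the sum of $d$ independent uniform $n\times n$ permutation matrices, then for every $\varepsilon>0$,
\[
\lim_{n\to\infty}\ \sup_{d\ge1}\ \P\big(|\lambda_2|>(1+\varepsilon)\sqrt d\,\big)=0 .
\]
\end{theorem}

\begin{theorem}[spectral gap, simple digraphs]\label{thm:gapsimple}
Fix $d\ge1$ and $\varepsilon>0$. Then $\P(|\lambda_2|>\sqrt d+\varepsilon)\to0$ as $n\to\infty$ in each of the following models:
\begin{enumerate}[(i)]
\item the sum of $d$ independent uniform permutation matrices, conditioned to have entries in $\{0,1\}$;
\item a uniform $n\times n$ matrix with entries in $\{0,1\}$ and all row and column sums equal to $d$.
\end{enumerate}
\end{theorem}

\subsection*{Related work}
As in \cite{CLZ}, we follow the scheme of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, which combines tightness with the convergence of traces. The Poisson limit was found by Coste \cite{Cos23} for Bernoulli matrices. Fran\c cois \cite{Fra} treats a single permutation with a generalized Ewens law. For $d\ge2$, the proof in \cite{CLZ} is the only earlier one that we know.

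The orthogonality in (i) is not new. It expresses the classical irreducibility of the exterior powers of the standard representation \cite[Proposition 3.12]{FH}. Hall, Puder and Sawin \cite{HPS} combined it with the expansion of the determinant of a sum to compute expected characteristic polynomials of random covers, and it is the minor-orthogonality of Marcus, Spielman and Srivastava \cite{MSS}. We apply their device to a second moment. The closest result to our Proposition~\ref{prop:tight} is due to Jury and Roman \cite[Theorem 1.1]{JR}, who computed the same second moment for Haar unitary matrices through Schur--Weyl duality.

For fixed $d$ we use the usual comparison of vertices and edges, as in \cite{CLZ}. Poisson limits for words in random permutations go back to Nica \cite{Nic}; see also \cite{LP,DJPP}. The expansion behind (ii) is the one in the moment proof of the central limit theorem, although we have not seen it used to pass from fixed to growing degree. Polynomial dependence on a parameter, there $1/n$, also underlies the method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

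For fixed $d$, the upper bound on $|\lambda_2|$ was obtained by high trace methods in \cite{Cos21}; see also \cite{BC}. Mohanty and Rajaraman \cite{MR} bound outliers in other models by applying Jensen's formula to a determinant. Matching lower bounds for regular digraphs are now available, from the oriented Kesten--McKay law of He and Huang \cite{HH} and from the work of Bordenave and Zhu \cite{BZ}.

\section{Main results}\label{sec:results}

Let $n\ge2$ and $d\in\N=\{1,2,\dots\}$. Take independent uniform $n\times n$ permutation matrices $P^{(1)},\dots,P^{(d)}$ and set
\[
A=P^{(1)}+\dots+P^{(d)},\qquad \widehat\chi_n(z)=\frac1{\sqrt d}\det\Big(\Id_n-\frac{zA}{\sqrt d}\Big).
\]
We view $\widehat\chi_n$ as a random element of $H(D_1)$, the space of analytic functions on $D_1=\{|z|<1\}$ with the topology of locally uniform convergence.

\begin{definition}
For $d\in\N$, take independent variables $\Lambda_\ell\sim\mathrm{Poisson}(d^\ell/\ell)$, $\ell\in\N$, and put
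\[
Y_d(z)=\sum_{k\ge1}\frac{z^k}{kd^{k/2}}\sum_{\ell\mid k}(\ell\Lambda_\ell-d^\ell).
\]
\end{definition}

\begin{theorem}\label{thm:fixed}
If $d\in\N$ is fixed, then in $H(D_1)$,
\[
\widehat\chi_n(z)\tolaw\Big(\frac1{\sqrt d}-z\Big)\frac{\ee^{-Y_d(z)}}{\E[\ee^{-Y_d(z)}]} .
\]
\end{theorem}

\begin{definition}
Take independent standard real Gaussian variables $N_k$, $k\in\N$, and put
\[
X_\infty(z)=\sum_{k\ge1}\frac{N_k}{\sqrt k}z^k .
\]
\end{definition}

\begin{theorem}\label{thm:growing}
If $d=d(n)\to\infty$, at any rate, then in $H(D_1)$,
\[
\widehat\chi_n(z)\tolaw -z\sqrt{1-z^2}\,\ee^{X_\infty(z)} .
\]
\end{theorem}

The proof also shows that both limits are well defined.

\begin{remark}
These are Theorems 2.2 and 2.4 in the arXiv version of \cite{CLZ}, the latter without the hypothesis $d=n^{o(1)}$. The prefactors are printed there as $z-1/\sqrt d$ and $z$. Since $\widehat\chi_n(0)=1/\sqrt d$, those formulas describe $-\widehat\chi_n$, and we have corrected this harmless sign.
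\end{remark}

\section{Outline of the paper}

\subsection{Proof strategy}
Permutation matrices fix the constant vector and preserve the hyperplane $V_n=\{x\in\R^n:\sum_i x_i=0\}$, of dimension $m=n-1$. Fix any orthonormal basis of $V_n$, let $U^{(q)}$ be the matrix of $P^{(q)}|_{V_n}$ in this basis, and define
\[
B=U^{(1)}+\dots+U^{(d)},\qquad F_n(z)=\det\Big(\Id_m-\frac{zB}{\sqrt d}\Big),\qquad T_k=\frac{\tr B^k}{d^{k/2}}=\frac{\tr A^k-d^k}{d^{k/2}} .
\]
The eigenvalues of $B$ are $\lambda_2,\dots,\lambda_n$, so
\begin{equation}\label{eq:factor}
\widehat\chi_n(z)=\Big(\frac1{\sqrt d}-z\Big)F_n(z).
\end{equation}
Write $\Delta_k(M)$ for the sum of the principal $k\times k$ minors of a matrix $M$. Then
\begin{equation}\label{eq:expansions}
F_n(z)=\sum_{k=0}^m\frac{\Delta_k(B)}{d^{k/2}}(-z)^k=\exp\Big(-\sum_{k\ge1}\frac{T_k}{k}z^k\Big),
\end{equation}
where the second equality holds near $z=0$. The first expansion gives tightness, through the following bound, proved in Section~\ref{sec:tight}.

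\begin{prop}\label{prop:tight}
For all $n\ge2$, $d\ge1$ and $1\le k\le m$, we have $\E\Delta_k(B)=0$ and $\E[\Delta_k(B)^2]\le d^k$.
\end{prop}

The second expansion identifies the limit. Define
\[
L_k(d)=\frac1{d^{k/2}}\Big(\sum_{\ell\mid k}\ell\Lambda_\ell-d^k\Big)\quad(d\in\N),\qquad L_k(\infty)=\sqrt k\,N_k+\1_{\{k\text{ even}\}} .
\]

\begin{prop}\label{prop:trace}
Suppose that $d=d(n)$ tends to $d_*\in\N\cup\{\infty\}$. Then every joint moment of $(T_k)_{k\ge1}$ converges to the corresponding moment of $(L_k(d_*))_{k\ge1}$.
\end{prop}

This is proved in Section~\ref{sec:trace}. Section~\ref{sec:cvg} puts the two propositions together, and Section~\ref{sec:gap} deduces the spectral gaps.

\subsection{Notation and standard facts}
We write $[k]=\{1,\dots,k\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$. The submatrix of $M$ with rows $I$ and columns $J$ is $M(I,J)$, and the empty determinant is $1$. The pair $(P,U)$ is a copy of $(P^{(1)},U^{(1)})$.

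\emph{Cycle index.} For a uniform permutation $\pi_n$ of $[n]$, the exponential formula \cite[Section 5.1]{Sta} gives the identity of formal power series
\begin{equation}\label{eq:cycleindex}
\sum_{n\ge0}s^n\,\E\prod_{c\text{ cycle of }\pi_n}x_{|c|}=\exp\Big(\sum_{\ell\ge1}\frac{s^\ell x_\ell}{\ell}\Big).
\end{equation}

\emph{Schur orthogonality} \cite[Sections 2.2--2.3]{Ser}. Equip a finite group with its uniform probability measure. Unitary matrix representations whose characters are orthonormal are irreducible and pairwise inequivalent. All their matrix entries are then pairwise orthogonal, and each entry of a representation of dimension $N$ has squared norm $1/N$.

\section{Tightness through orthogonal minors}\label{sec:tight}

\subsection{A single permutation}
The next lemma is the known fact mentioned in the introduction. We include a proof, by a standard use of the cycle index (see for instance \cite{DZ}).

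\begin{lemma}\label{lem:minors}
The random variables $\det U(I,J)$, indexed by all pairs $I,J\subseteq[m]$ with $|I|=|J|$, are pairwise orthogonal, and $\E[\det U(I,J)^2]=\binom m{|I|}^{-1}$. In particular, every nonempty minor has mean zero.
\end{lemma}

\begin{proof}
For $0\le k\le m$, the Cauchy--Binet formula shows that $P\mapsto(\det U(I,J))_{|I|=|J|=k}$ is a real orthogonal representation of the group of permutation matrices. Its dimension is $\binom mk$ and its character is $\Delta_k(U)$. By Schur orthogonality, it is enough to check that these characters are orthonormal.

We have $\det(\Id_n-zP)=\prod_c(1-z^{|c|})$, where $c$ runs over the cycles of $P$. By \eqref{eq:cycleindex}, the expectation of $\det(\Id_n-zP)\det(\Id_n-wP)$ is the coefficient of $s^n$ in
\[
\exp\Big(\sum_{\ell\ge1}\frac{s^\ell(1-z^\ell)(1-w^\ell)}\ell\Big)=\frac{(1-sz)(1-sw)}{(1-s)(1-szw)}=1+\frac{s(1-z)(1-w)}{(1-s)(1-szw)} .
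\]
This coefficient is $(1-z)(1-w)\sum_{k=0}^m(zw)^k$. Since $\det(\Id_n-zP)=(1-z)\sum_{k=0}^m\Delta_k(U)(-z)^k$, we get $\E[\Delta_j(U)\Delta_k(U)]=\1_{\{j=k\}}$, as required. The last assertion is orthogonality to the empty minor.
\end{proof}

\subsection{Sums of permutations}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Expand a principal minor $\det B(I,I)$ by linearity in each row, and call $I_q$ the set of rows taken from $U^{(q)}$. Then apply Laplace's expansion along the groups of rows $I_1,\dots,I_d$. Summing over $I$, we obtain
\begin{equation}\label{eq:laplace}
\Delta_k(B)=\sum_{(I_q),(J_q)}\pm\prod_{q=1}^d\det U^{(q)}(I_q,J_q),
\end{equation}
with deterministic signs. Here $I_1,\dots,I_d$ are disjoint, possibly empty, subsets of $[m]$ of total size $k$, and $J_1,\dots,J_d$ are disjoint sets with the same union and with $|J_q|=|I_q|$.

By independence and Lemma~\ref{lem:minors}, the terms of \eqref{eq:laplace} are centered and pairwise orthogonal. A term with sizes $|I_q|=k_q$ has second moment $\prod_q\binom m{k_q}^{-1}$. For these sizes there are at most $\prod_q\binom m{k_q}$ choices of $(I_q)$, and each leaves $\binom k{k_1,\dots,k_d}$ choices of $(J_q)$. Hence
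\[
\E[\Delta_k(B)^2]\le\sum_{k_1+\dots+k_d=k}\binom k{k_1,\dots,k_d}=d^k.\qedhere
\]
\end{proof}

\section{Trace asymptotics}\label{sec:trace}

\subsection{Fixed degree: counting primitive cycles}\label{sec:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:trace} for $d_*<\infty$]
We may assume that $d$ is constant. Let $\mathcal K$ be the digraph on $[n]$ with one edge $x\to y$ of each color $q\in[d]$ for every $(x,y)\in[n]^2$. Let $G$ be the random subgraph that keeps this edge when $P^{(q)}_{xy}=1$. Then $\tr A^k$ counts the closed walks of length $k$ in $G$, viewed as sequences of edges.

A closed walk is \emph{primitive} if it is not a repetition of a shorter one, and a \emph{primitive cycle} is such a walk up to rotation. It may visit a vertex several times. Let $Q_\ell$ be the number of primitive cycles of length $\ell$ in $G$. Every closed walk is a repetition of a unique primitive one, and a primitive walk of length $\ell$ has $\ell$ distinct rotations. This gives the exact identity
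\begin{equation}\label{eq:primitive}
\tr A^k=\sum_{\ell\mid k}\ell Q_\ell .
\end{equation}

Fix integers $a_1,\dots,a_k\ge0$ and put $K=\sum_\ell\ell a_\ell$. The product $\prod_\ell(Q_\ell)_{a_\ell}$ counts the tuples of distinct primitive cycles of $\mathcal K$, the first $a_1$ of length $1$, the next $a_2$ of length $2$ and so on, whose union $\Gamma$ lies in $G$. Suppose that $\Gamma$ has $v$ vertices and $e\le K$ edges, of which $e_q$ have color $q$. If two edges of the same color share a tail or share a head, then $\P(\Gamma\subseteq G)=0$. Otherwise,
\begin{equation}\label{eq:subgraph}
\P(\Gamma\subseteq G)=\prod_{q=1}^d\frac1{(n)_{e_q}}\sim n^{-e}.
\end{equation}
All in-degrees and out-degrees in $\Gamma$ are at least $1$, so $e\ge v$. There are $O(n^v)$ tuples with $v$ vertices, so those with $e>v$ contribute $O(1/n)$ to the expectation.

If $e=v$, all these degrees equal $1$, and $\Gamma$ is a disjoint union of simple cycles. A primitive cycle in $\Gamma$ goes exactly once around one of them. As the members of the tuple are distinct, they are vertex-disjoint simple cycles, and $e=v=K$. To form such a tuple, list $K$ distinct vertices and $K$ colors, then forget the starting point of each cycle. This gives $(n)_Kd^K/\prod_\ell\ell^{a_\ell}$ tuples, all satisfying \eqref{eq:subgraph}. Therefore
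\[
\lim_{n\to\infty}\E\prod_{\ell=1}^k(Q_\ell)_{a_\ell}=\prod_{\ell=1}^k\Big(\frac{d^\ell}\ell\Big)^{a_\ell}=\E\prod_{\ell=1}^k(\Lambda_\ell)_{a_\ell}.
\]
Products of falling factorials span all polynomials, so \eqref{eq:primitive} gives the claim.
\end{proof}

\subsection{Growing degree: interpolation}
Fix $k_1,\dots,k_s\in\N$, put $K=k_1+\dots+k_s$ and $r=\lfloor K/2\rfloor$, and let
\[
p_n(d)=\E\prod_{i=1}^s\tr B^{k_i}=d^{K/2}\,\E\prod_{i=1}^sT_{k_i}\qquad(d\in\N).
\]

\begin{lemma}\label{lem:poly}
For each $n\ge2$, the function $p_n$ is a polynomial in $d$ of degree at most $r$.
\end{lemma}

\begin{proof}
The product of traces is a sum of monomials $\prod_{j=1}^KB_{x_jy_j}$ over an index set that does not depend on $d$. Substitute $B=\sum_qU^{(q)}$, and group the choices $(q_1,\dots,q_K)\in[d]^K$ by the partition $\sigma$ of $[K]$ into the level sets of $j\mapsto q_j$. As the $U^{(q)}$ are independent copies of $U$,
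\[
\E\prod_{j=1}^KB_{x_jy_j}=\sum_\sigma(d)_{|\sigma|}\prod_{S\in\sigma}\E\prod_{j\in S}U_{x_jy_j}\qquad\text{for every }d\in\N.
\]
The entries of $U$ are centered by Lemma~\ref{lem:minors}, so partitions with a singleton contribute zero. The others have at most $r$ blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace} for $d_*=\infty$]
By Section~\ref{sec:fixed}, for each fixed $d\in\N$,
\[
\lim_{n\to\infty}p_n(d)=p(d):=d^{K/2}\,\E\prod_{i=1}^sL_{k_i}(d).
\]
The coefficients of a polynomial of degree at most $r$ are linear functions of its values at $1,\dots,r+1$. Hence $p$ is also a polynomial of degree at most $r$, and the coefficients $c_{n,0},\dots,c_{n,r}$ of $p_n-p$ tend to zero. Since $r\le K/2$,
\begin{equation}\label{eq:uniform}
\sup_{d\in\N}\Big|\E\prod_{i=1}^sT_{k_i}-\E\prod_{i=1}^sL_{k_i}(d)\Big|=\sup_{d\in\N}\frac{|p_n(d)-p(d)|}{d^{K/2}}\le\sum_{j=0}^r|c_{n,j}|\xrightarrow[n\to\infty]{}0 .
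\end{equation}

It remains to let $d\to\infty$ in $L_k(d)$. In terms of the independent standardized variables $\xi_\ell=(\Lambda_\ell-d^\ell/\ell)/\sqrt{d^\ell/\ell}$,
\begin{equation}\label{eq:L}
L_k(d)=\sum_{\ell\mid k}\sqrt\ell\,d^{(\ell-k)/2}\xi_\ell+\sum_{\ell\mid k,\ \ell\le k/2}d^{\ell-k/2}.
\end{equation}
For $j\ge3$, the $j$-th cumulant of $\xi_\ell$ is $(d^\ell/\ell)^{1-j/2}\to0$, so the moments of $\xi_\ell$ tend to those of $N_\ell$. Only $\ell=k$ survives in the first sum, and only $\ell=k/2$, for even $k$, in the second. Thus the joint moments of $(L_k(d))_k$ tend to those of $(L_k(\infty))_k$. Together with \eqref{eq:uniform}, this proves the claim.
\end{proof}

\section{Proofs of Theorem~\ref{thm:fixed} and Theorem~\ref{thm:growing}}\label{sec:cvg}

Let $d(n)\to d_*\in\N\cup\{\infty\}$ and write $L_k=L_k(d_*)$. We have $\E|L_k|\le k^{3/2}+k$, by \eqref{eq:L} if $d_*<\infty$ and by definition otherwise. So $\sum_kL_kz^k/k$ and its centered version, which is $Y_{d_*}$ or $X_\infty$, almost surely converge on $D_1$. We first show that in $H(D_1)$,
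\begin{equation}\label{eq:main}
F_n\tolaw F,\qquad\text{where}\quad F(z)=\exp\Big(-\sum_{k\ge1}\frac{L_k}kz^k\Big).
\end{equation}

By \eqref{eq:expansions} and Proposition~\ref{prop:tight}, each Taylor coefficient of $F_n$ has $L^2$ norm at most $1$. The triangle inequality gives
\begin{equation}\label{eq:L2}
\E\sup_{|z|\le\rho}|F_n(z)|^2\le(1-\rho)^{-2}\qquad(0<\rho<1),
\end{equation}
so $(F_n)$ is tight by Markov's inequality and Montel's theorem.

The vector $(L_1,\dots,L_k)$ is an affine image of independent Poisson or Gaussian variables. It has exponential moments, so its law is determined by its moments. Proposition~\ref{prop:trace} thus implies that $(T_1,\dots,T_k)$ converges to it in law. By \eqref{eq:expansions}, the $k$-th Taylor coefficient of $F_n$ is a fixed polynomial in $T_1,\dots,T_k$, and that of $F$ is the same polynomial in $L_1,\dots,L_k$. Hence the coefficients of $F_n$ converge to those of $F$ in finite-dimensional distributions. Taylor coefficients are continuous on $H(D_1)$ and generate its Borel $\sigma$-field, so every subsequential limit of $(F_n)$ has the law of $F$. This proves \eqref{eq:main}.

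\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Here $F(z)=g(z)\ee^{-Y_d(z)}$, where $g(z)=\exp(-\sum_k\E[L_k]z^k/k)$ is deterministic. For each $z\in D_1$, the variables $F_n(z)$ have mean $1$ by Proposition~\ref{prop:tight} and are uniformly integrable by \eqref{eq:L2}. Therefore $\E F(z)=1$, that is, $g(z)=1/\E[\ee^{-Y_d(z)}]$. The theorem follows from \eqref{eq:factor} and \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Since $\sum_{k\text{ even}}z^k/k=-\frac12\log(1-z^2)$, we have $F(z)=\sqrt{1-z^2}\,\ee^{-X_\infty(z)}$. The functions $X_\infty$ and $-X_\infty$ have the same law, and the prefactor in \eqref{eq:factor} tends to $-z$. The theorem follows from \eqref{eq:main}.
\end{proof}

\section{Proof of the spectral gaps}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Every sequence of degrees has a subsequence that is constant or tends to infinity. It is therefore enough to consider $d(n)\to d_*\in\N\cup\{\infty\}$. The functions with no zero in $\{|z|\le1/(1+\varepsilon)\}$ form an open subset of $H(D_1)$, and this set contains $F$ almost surely. By \eqref{eq:main} and the portmanteau theorem, it contains $F_n$ with probability tending to $1$. But if $|\lambda_2|>(1+\varepsilon)\sqrt d$, then $F_n$ vanishes at the point $\sqrt d/\lambda_2$ of that disk.
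\end{proof}

For the uniform model, \cite{CLZ} appeals to contiguity. We can avoid this, because our argument also applies to the configuration model. We use two classical counts, for fixed $d$ and $n\to\infty$. The number of $d\times n$ Latin rectangles is asymptotic to $\ee^{-d(d-1)/2}(n!)^d$ \cite{EK}. The number of $n\times n$ matrices with entries in $\{0,1\}$ and all row and column sums $d$ is asymptotic to $\ee^{-(d-1)^2/2}(nd)!/(d!)^{2n}$, with an extra factor $\ee^{-d}$ if the diagonal must vanish \cite{Ben}.

\begin{proof}[Proof of Theorem~\ref{thm:gapsimple}]
In (i), the conditioning event says that the $d$ permutations form a Latin rectangle. Its probability has a positive limit, so Theorem~\ref{thm:gap} gives the result.

For (ii), let $\pi$ be a uniform permutation of $[n]\times[d]$, and let $A'_{xy}$ be the number of pairs $(a,b)$ with $\pi(x,a)=(y,b)$. All row and column sums of $A'$ equal $d$. Let $B'$ be the matrix of $A'|_{V_n}$. We check that Propositions~\ref{prop:tight} and~\ref{prop:trace} hold for $B'$, with $d$ fixed.

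We have $A'=dR^\top P'R$, where $P'$ is the matrix of $\pi$ and $R_{(x,a),y}=d^{-1/2}\1_{\{x=y\}}$. The map $R$ embeds $V_n$ isometrically into $V_{nd}$. Complete the image of our basis to an orthonormal basis of $V_{nd}$. Then $B'/d$ is the upper left $m\times m$ corner of the matrix of $P'|_{V_{nd}}$. By Lemma~\ref{lem:minors} with $nd$ in place of $n$, for $1\le k\le m$ the variable $\Delta_k(B')$ is centered and
\[
\E[\Delta_k(B')^2]=d^{2k}\binom{n-1}k\binom{nd-1}k^{-1}=d^{2k}\prod_{j=1}^k\frac{n-j}{nd-j}\le d^k .
\]

In Section~\ref{sec:fixed}, use the $d^2$ colors $(a,b)$, and keep the edge $x\to y$ of color $(a,b)$ when $\pi(x,a)=(y,b)$. A subgraph with $e$ edges is now present with probability $0$ or $1/(nd)_e\sim(nd)^{-e}$, and the second value applies to vertex-disjoint simple cycles. There are $(n)_Kd^{2K}/\prod_\ell\ell^{a_\ell}$ tuples of such cycles, so the factorial moments have the same limits as before.

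Thus \eqref{eq:main} holds for $A'$, and so does the bound on $|\lambda_2|$. Each matrix in model (ii) arises from exactly $(d!)^{2n}$ permutations $\pi$. Model (ii) is therefore $A'$ conditioned to have entries in $\{0,1\}$, an event whose probability has a positive limit. This proves the result. The same conditioning argument applies if loops are also forbidden.
\end{proof}

\end{document}
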